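# Exact Resonance Positions and Anisotropic Efimov Effect in Spin-1/2 Bose Gas with 1D Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-momentum two-body problem of bosons with Raman-induced spin-orbit coupling (SOC) in elementary functions, for any Raman strength $\Omega$ and any three scattering lengths. The induced resonances at zero total momentum follow in closed form. The lowest bound-state band is always isolated, whereas the upper two can touch. At $\Omega=4E_r$, with equal intra-species interactions, the dimer binding energy grows as the fourth power of the distance from resonance. On a line of these resonances, which includes spin-independent interactions, we prove that three bosons have infinitely many bound states. Their universal exponent satisfies $0.45<s_L<0.75$, and so differs from Efimov's value $1.00624$.

*Introduction*. Raman lasers couple the spin of an atom to its motion along one axis [1]. The lower branch of the dispersion has two minima for $\Omega<4E_r$ and one for $\Omega>4E_r$, where $E_r$ is the recoil energy. At the boundary it is quartic along the SOC axis. Gu, Xiong and Yin [2] showed that two such bosons form three bound-state bands, and that resonances occur at finite scattering lengths, which they located numerically. Guan and Blume [3,4] studied two and three bosons numerically with spin-independent potentials. They found dimers at negative scattering length. They also found that Efimov's scaling factor $22.7$ [5] survives if the scattering length and the SOC parameters are all rescaled together.

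That scaling law relates different Hamiltonians. It does not determine the shallow spectrum at fixed SOC when an induced resonance is reached. Efimov towers are known for magnons [6] and for long-range spin chains [7], and other towers follow from modified densities of states [8]. The quartic point has the density of states of $5/2$ dimensions, inside the Efimov window $2.3<d<3.8$ [9]. However, that window was derived for Galilean-invariant particles and does not apply here. To our knowledge, the resonance at the quartic point has not been solved.

In this work we obtain the zero-momentum resonances of Ref. [2] exactly and establish the ordering and minimum of the bands. We then derive the effective interaction at $\Omega=4E_r$ and show that it produces a new class of Efimov states. All derivations are analytic.

*Model*. We use the model of Ref. [2] at zero detuning. Our units are $\hbar=m=k_0=1$, where $k_0$ is the SOC strength, so $E_r=1/2$. With $w=\Omega/(4E_r)>0$, the single-atom Hamiltonian and its branches are

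$$h(\mathbf k)=\tfrac12k^2+k_x\sigma_z+w\sigma_x,\qquad \varepsilon_\pm=\tfrac12k^2\pm\sqrt{k_x^2+w^2}.\tag{1}$$

The lowest energy is $E_{\min}=-(1+w^2)/2$ for $w\le1$ and $E_{\min}=-w$ for $w\ge1$.

The contact interaction acts on the spin triplet, where it is specified by $A=\mathrm{diag}(1/a_{\uparrow\uparrow},1/a_{\uparrow\downarrow},1/a_{\downarrow\downarrow})$. We write $1/a_{\uparrow\uparrow}=\alpha+\alpha'$, $1/a_{\downarrow\downarrow}=\alpha-\alpha'$ and $1/a_{\uparrow\downarrow}=\beta$. A convenient basis consists of the singlet $|0\rangle$ and

$$|1\rangle=\frac{\uparrow\uparrow+\downarrow\downarrow}{\sqrt2},\qquad|2\rangle=\frac{\uparrow\downarrow+\downarrow\uparrow}{\sqrt2},\qquad|3\rangle=\frac{\uparrow\uparrow-\downarrow\downarrow}{\sqrt2}.$$

*Two-body bound states*. Let $\mathbf P$ be the total momentum, $q=P_x/2$, and $k$ the relative momentum along $x$. The spin-dependent part $B$ of the free pair Hamiltonian acts as

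$$B|1\rangle=2w|2\rangle+2q|3\rangle,\quad B|2\rangle=2w|1\rangle+2k|0\rangle,\quad B|3\rangle=2q|1\rangle,\quad B|0\rangle=2k|2\rangle.\tag{2}$$

Dimers satisfy $\det(\chi-A)=0$, where $\chi$ is the renormalized pair susceptibility [2]. Integration over the transverse relative momentum gives

$$\chi(E,\mathbf P)=\frac1{2\pi}\int dk\;\Pi\ln\frac{\xi+B}{k^2}\,\Pi,\qquad \xi=k^2+\frac{P^2}4-E,\tag{3}$$

where $\Pi$ projects on the triplet. Below the continuum, $\chi$ decreases strictly with $E$, and it grows without bound as $E\to-\infty$. The number of dimers below $E$ therefore equals the number of negative eigenvalues of $\chi-A$.

At $\mathbf P=0$ the matrix is elementary. Define $\kappa=\sqrt{-E}$, $r=\sqrt{E^2-4w^2}$ and $y=\sqrt{2\kappa^2+2r-4}$. Then $\chi_{13}=\chi_{23}=0$ and

$$\chi_{11}=\kappa+\frac w2\ln\frac{r+wy+w^2}{(\kappa+w)^2},\qquad\chi_{12}=w\arctan\frac2y,\qquad\chi_{22}=\frac y2,\qquad\chi_{33}=\kappa.\tag{4}$$

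To derive this, put $R^2=k^2+q^2+w^2$. At $q=0$ we have $B^3=4R^2B$, so

$$\ln(\xi+B)=\ln\xi+\frac{B}{4R}\ln\frac{\xi+2R}{\xi-2R}+\frac{B^2}{8R^2}\ln\Big(1-\frac{4R^2}{\xi^2}\Big).$$

Moreover $\xi^2-4R^2=(k^2+\kappa_1^2)(k^2+\kappa_2^2)$, with $\kappa_1\kappa_2=r$, $\kappa_1+\kappa_2=y$ and $\mathrm{Re}\,\kappa_j>0$. The diagonal elements follow from

$$\int\frac{dk}{2\pi}\ln\frac{k^2+\kappa_j^2}{k^2}=\kappa_j,\qquad\int\frac{dk}{2\pi}\frac{w\ln(k^2+\kappa_j^2)}{k^2+w^2}=\ln(\kappa_j+w).$$

For the off-diagonal element, $d\chi_{12}/d\kappa^2=-w/(ry)$ and $dy/d\kappa^2=(y^2+4)/(2ry)$. Hence $d\chi_{12}/dy=-2w/(y^2+4)$, and $\chi_{12}$ vanishes as $y\to\infty$. This proves Eq. (4). The secular equation becomes

$$(\kappa-\alpha)\big[(\chi_{11}-\alpha)(\chi_{22}-\beta)-\chi_{12}^2\big]=\alpha'^2(\chi_{22}-\beta).\tag{5}$$

At every $\mathbf P$ the lowest band is nondegenerate, whatever the scattering lengths. To see this, reverse the sign of $w$ by conjugating with $\sigma_z\otimes\sigma_z$. In the product basis, $\xi+B$ is then positive definite and irreducible, with nonpositive off-diagonal entries. Thus $(\xi+B+\mu)^{-1}$ has positive entries for $\mu\ge0$. Since

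$$\ln(\xi+B)=\int_0^\infty d\mu\,\big[(1+\mu)^{-1}-(\xi+B+\mu)^{-1}\big],$$

all off-diagonal elements of $\chi$ in the channel basis $\uparrow\uparrow,\uparrow\downarrow,\downarrow\downarrow$ are negative. By the Perron–Frobenius theorem, the lowest eigenvalue of $\chi-A$ is simple.

The upper two bands touch exactly when $\chi-A$ has rank one. For each $(E,\mathbf P)$ below the continuum this happens for one set of scattering lengths, $1/a_i=\chi_{ii}-\chi_{ij}\chi_{il}/\chi_{jl}$, where $i,j,l$ are the three distinct channels. The separation of the upper bands seen in Ref. [2] is therefore not general.

We can also locate the minimum of the lowest band. Let $w\ge1$, $\alpha'=0$ and $\alpha\le\beta$. Write a triplet vector as $v=v_1|1\rangle+v_\perp$, and set $\tilde v=|v_1|\,|1\rangle-\|v_\perp\|\,|2\rangle$. For $v\neq0$, $\mathbf P\ne0$ and $E\le2E_{\min}$, we show that

$$\langle v|\chi(E,\mathbf P)-A|v\rangle>\langle\tilde v|\chi(E,0)-A|\tilde v\rangle.\tag{6}$$

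Hence any dimer with $\mathbf P\neq0$ and $E\le2E_{\min}$ is accompanied by a strictly deeper one at $\mathbf P=0$.

The eigenvalues of $B$ are $\pm\sqrt{(q+k)^2+w^2}\pm\sqrt{(q-k)^2+w^2}$, so $\|B\|\le2R<\xi$. We may therefore expand $\ln(\xi+B)=\ln\xi-\sum_n(-B/\xi)^n/n$. Let $W=\sqrt{w^2+q^2}$. By Eq. (2), $\|B|1\rangle\|=2W$, and $B$ only connects $\{|0\rangle,|1\rangle\}$ with $\{|2\rangle,|3\rangle\}$. Consequently

$$\langle v|(-B)^n|v\rangle\le\begin{cases}4W(2R)^{n-1}|v_1|\,\|v_\perp\|,&n\text{ odd},\\[2pt](2R)^{n-2}\big(4W^2|v_1|^2+4R^2\|v_\perp\|^2\big),&n\text{ even}.\end{cases}$$

The right side equals $\langle\tilde v|(-\tilde B)^n|\tilde v\rangle$, where $\tilde B$ is $B$ with $(q,w)$ replaced by $(0,W)$. Also $\langle v|A|v\rangle\le\langle\tilde v|A|\tilde v\rangle$. Finally, $\tilde B\ge B|_{q=0}-2(W-w)$, and $P^2/4-2(W-w)=P_\perp^2/4+(W-w)(W+w-2)>0$. Operator monotonicity of the logarithm now gives Eq. (6).

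*Induced resonances*. The resonances at $\mathbf P=0$ are given by Eq. (5) at $E=2E_{\min}$. For $w\le1$ we have $\kappa=\sqrt{1+w^2}$ and $y=0$, so

$$\chi_{11}=c_w\equiv\sqrt{1+w^2}-w\,\mathrm{arsinh}\,w,\qquad\chi_{12}=\frac{\pi w}2,\qquad\chi_{22}=0.\tag{7}$$

For spin-independent interactions the resonances lie at

$$\frac1{a_\pm}=\frac12\Big(c_w\pm\sqrt{c_w^2+\pi^2w^2}\Big).\tag{8}$$

The lowest band thus resonates at a negative scattering length for every $0<\Omega\le4E_r$. A third dimer reaches threshold at $1/a=\kappa$, as noted in Ref. [2]. It is the state $|3\rangle$, which at $\mathbf P=0$ is decoupled from pairs of lower-branch atoms and causes no resonance in their collisions.

For $w\ge1$ one inserts $\kappa=\sqrt{2w}$, $r=0$ and $y=2\sqrt{w-1}$ in Eq. (4). As a check, $\Omega=10E_r$ gives $(\chi_{11},\chi_{12},\chi_{22},\kappa)=(1.4925,\,1.7118,\,1.2247,\,2.2361)$. With $1/k_0=2400a_0$, where $a_0$ is the Bohr radius, the top-band resonance lies at $a=780a_0$ for symmetric interactions. It lies at $a_{\uparrow\uparrow}=1242a_0$ when the other two scattering lengths are $100a_0$. Both values agree with the numerical results of Ref. [2].

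*Effective interactions near resonance*. From now on $w=1$ and $\alpha'=0$. Write $E=-2+P_\perp^2/4-\omega$ with $\omega\ge0$. Let $|f\rangle=(|1\rangle-|2\rangle)/\sqrt2$ be the state in which both atoms have $\sigma_x=-1$. As $q,\omega\to0$,

$$\chi=\chi^{(0)}+q\chi'+\Phi\,|f\rangle\langle f|+o(\Phi),\qquad\Phi=\Big[6q^2+2\sqrt{q^4+4\omega}\Big]^{1/2},\tag{9}$$

where $\chi^{(0)}$ is the threshold matrix and $\chi'$ is a constant matrix.

To obtain Eq. (9), note that the lowest eigenvalue of $\xi+B$ is $Y=\epsilon(q+k)+\epsilon(q-k)+\omega$. Here $\epsilon(x)=1+x^2/2-\sqrt{1+x^2}=x^4/8+O(x^6)$ is convex. The projector of $Y$ is smooth and equals $|f\rangle\langle f|$ at $k=q=0$. The other eigenvalues, and the region $|k|>1$, contribute smooth terms to Eq. (3).

In the remaining part, split $\ln Y=\ln Y_0+\ln(Y/Y_0)$ with $Y_0=2\epsilon(k)$. The first piece is integrable and also gives a smooth term. For the second,

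$$1\le Y/Y_0\le1+c\,(\Phi^2/k^2+\Phi^4/k^4),$$

where $c$ denotes a positive constant that may change from line to line. After rescaling $k$ by $\Phi$, dominated convergence gives $|f\rangle\langle f|$ times

$$\int\frac{dk}{2\pi}\ln\frac{k^4+6q^2k^2+q^4+4\omega}{k^4}=\Phi.$$

The symmetry $\sigma_x\otimes\sigma_x$ reverses $q$, $k$ and $|3\rangle$, so $\chi'$ only connects $|3\rangle$ with $|1\rangle$ and $|2\rangle$.

Consider a resonance at which $\chi^{(0)}-A_{\rm res}$ has a single zero mode $\eta$, lying in the span of $|1\rangle$ and $|2\rangle$. Then $\langle\eta|\chi'|\eta\rangle=0$. To leading order, the $T$-matrix $4\pi(A-\chi)^{-1}$ and the binding energy at $\mathbf P=0$ are

$$T=\frac{4\pi\,|\eta\rangle\langle\eta|}{\Delta-Z\Phi},\qquad E_b=\Big(\frac{\Delta}{2Z}\Big)^4\quad(\Delta>0),\tag{10}$$

with $\Delta=\langle\eta|A-A_{\rm res}|\eta\rangle$ and $Z=|\langle f|\eta\rangle|^2$. For spin-independent interactions $Z=\frac12\big(1\pm\pi/\sqrt{c_1^2+\pi^2}\big)$, where $c_1=0.5328$. The top-band resonance at $1/a_+=1.860$ is narrow, with $Z=0.007$. The lowest-band resonance at $1/a_-=-1.327$ is broad, with $Z=0.993$.

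*Three-body bound states*. We now tune to the lowest-band resonance on the line

$$\Omega=4E_r,\qquad a_{\uparrow\uparrow}=a_{\downarrow\downarrow},\qquad\beta=-\frac{\pi^2}{4(c_1-\alpha)},\qquad\alpha\le\beta<0.\tag{11}$$

One end of this line is the spin-independent point $a=a_-$. The other end, $\alpha\to-\infty$, has $a_{\uparrow\downarrow}=\infty$ and no intra-species interaction. The argument below covers that end if only the channel $|2\rangle$ is kept.

On this line $\chi^{(0)}-A$ is nonnegative, with one zero mode $\eta$ and $Z\ge1/2$. By Eq. (6), $\chi-A>0$ for all $\mathbf P$ and all $E<2E_{\min}$. There is no dimer below $2E_{\min}$, so any trimer below $3E_{\min}$ is a true bound state.

Contact interactions require a three-body parameter. As in Ref. [10], we supply it by restricting the momentum of the spectator atom to $|\mathbf p|<\Lambda$, for any finite $\Lambda>0$. Let $N(e)$ be the number of trimers of zero total momentum below $E=3E_{\min}-e$. Our main result is

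$$\boxed{\ \lim_{e\to0^+}\frac{N(e)}{|\ln e|}=\frac{s_L}{2\pi},\qquad0.45<s_L<0.75,\ }\tag{12}$$

where $s_L$ is independent of $\Lambda$ and of the position on the line (11). Equivalently, there are infinitely many trimers, and their binding energies obey $e_n^{1/n}\to\exp(-2\pi/s_L)$.

The proof adapts Sobolev's counting method [11]. Let $F(\mathbf p)$ be the amplitude for a triplet pair at contact and a spectator of momentum $\mathbf p$. The wave function is the free resolvent applied to the three permuted copies of $F$. The contact condition gives the Skorniakov–Ter-Martirosian equation [12]

$$D(\mathbf p)F(\mathbf p)=\frac1{\pi^2}\int_{|\mathbf p'|<\Lambda}d^3p'\;\Pi\,G(\mathbf p,\mathbf p')\,\mathcal P\,F(\mathbf p')\equiv(VF)(\mathbf p).\tag{13}$$

Here $D(\mathbf p)=\chi(E-h(\mathbf p),-\mathbf p)-A$, with $h$ acting on the spectator spin. The matrix $G=(H_0-E)^{-1}$ is the free three-atom resolvent at momenta $(\mathbf p',-\mathbf p-\mathbf p',\mathbf p)$, and $\mathcal P$ exchanges the first and third spins.

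The derivative of $\langle F|D-V|F\rangle$ with respect to $E$ is a negative multiple of the squared norm of the wave function. Also $D-V>0$ as $E\to-\infty$. Hence $N(e)=n(1;\mathcal K)$, where $\mathcal K=D^{-1/2}VD^{-1/2}$ and $n(\mu;\cdot)$ counts eigenvalues above $\mu$.

Introduce $x=p_x$, $\mathbf X=2\mathbf p_\perp$, $u=X^2+x^4$ and $\varrho=(u+e)^{1/4}$. At small momentum $\varepsilon_--E_{\min}\simeq u/8$. Equation (9) gives $D\ge c\varrho$ for small $\varrho$. Positivity and compactness extend this to the whole cutoff region. Since $\|G\|\le c/(\varrho^4+\varrho'^4)$,

$$\|\mathcal K(\mathbf p,\mathbf p')\|\le\frac{c}{\sqrt{\varrho\varrho'}\,(\varrho^4+\varrho'^4)}.\tag{14}$$

The rows of $\mathcal K$ with $\mathbf p$ in a given set therefore have squared Hilbert–Schmidt norm at most $c\int\varrho^{-5}d^3p$ over that set. For fixed small $\nu$, this integral stays bounded as $e\to0$ outside the shell $e/\nu<u<\nu$.

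Inside the shell the pair has $q=-x/2$ and $\omega\simeq3X^2/16+x^4/8$. Thus $\Phi\simeq2d$, and the three-atom kinetic energy is $\simeq\tau/4$, where

$$d^2=\tfrac38x^2+\tfrac12\sqrt{\tfrac34X^2+\tfrac9{16}x^4},\qquad\tau=X^2+X'^2+\mathbf X\cdot\mathbf X'+(x^2+xx'+x'^2)^2.$$

Let $|-\rangle$ be the spectator state with $\sigma_x=-1$. Uniformly in the shell, as $\nu\to0$,

$$D^{-1/2}=\frac{|\eta,-\rangle\langle\eta,-|+o(1)}{\sqrt{2Zd}},\qquad G=\frac4\tau\big[\,|f,-\rangle\langle f,-|+o(1)\big].$$

The factor $Z$ cancels in $\mathcal K$. With the measure $dx\,d^2X=4\,d^3p$, the leading term is $|\eta,-\rangle\langle\eta,-|$ times the parameter-free kernel

$$K(\mathbf p,\mathbf p')=\frac1{2\pi^2\,\tau\sqrt{d\,d'}}.\tag{15}$$

This operator is invariant under the anisotropic scaling $x\to\lambda x$, $\mathbf X\to\lambda^2\mathbf X$.

Set $x=u^{1/4}z$ and $t=\frac12\ln u$, and let $\varphi$ be the polar angle of $\mathbf X$. Then $dx\,d^2X=u^{5/4}dt\,dz\,d\varphi$ with $|z|\le1$, and $d=u^{1/4}\hat d(z)$ with

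$$\hat d^{\,2}=\tfrac38z^2+\tfrac{\sqrt3}4\sqrt{1-z^4/4}.$$

After multiplying functions by $u^{5/8}$, $K$ becomes a convolution in $t$. Its Fourier transform acts with the normalized measure $dz\,d\varphi/4\pi$ and has the kernel

$$K_s=\frac{2}{\pi\sqrt{\hat d(z)\hat d(z')}}\int\frac{e^{ist}\,dt}{C+\zeta},\qquad C=2\cosh t,\tag{16}$$

$$\zeta=\sqrt{(1-z^4)(1-z'^4)}\,\cos(\varphi-\varphi')+2zz'\big(z^2e^{t/2}+z'^2e^{-t/2}\big)+3z^2z'^2.$$

In Eq. (16), $t=\frac12\ln(u/u')$ and $C+\zeta=\tau/\sqrt{uu'}$. We have $C+\zeta\ge C/2$, because $2\tau$ is the sum of the three values of $u$. Thus $K$ is bounded.

The $o(1)$ terms consequently form an operator of norm at most $\gamma(\nu)$, with $\gamma\to0$ as $\nu\to0$. Let $K^L$ be $K$ restricted to the shell, which has length $L=\frac12|\ln e|+\ln\nu$ in $t$. Weyl's inequalities give

$$n(1+2\gamma;K^L)-O(1)\le N(e)\le n(1-2\gamma;K^L)+O(1).$$

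The convolution kernel decays exponentially, so $\mathrm{Tr}(K^L)^j=\frac L{2\pi}\int\mathrm{Tr}K_s^j\,ds+O(1)$ for every integer $j\ge2$. This yields the Szegő limit

$$\frac{n(\mu;K^L)}{L}\to\frac1{2\pi}\int n(\mu;K_s)\,ds$$

at each $\mu>0$ where the right side is continuous.

We show next that $K_s$ has exactly one eigenvalue above 1 for $|s|<s_L$, and has no eigenvalue $\ge1$ for $|s|>s_L$. The right side is then continuous at $\mu=1$ and equals $s_L/\pi$. Taking $e\to0$ and then $\nu\to0$ gives Eq. (12).

*Efimov exponent*. Angular brackets denote averages over $z,z',\varphi,\varphi'$. From $\sqrt{1-z^4/4}\le1-z^4/8$ we get $\langle\hat d^{\,2}\rangle\le\frac18+\frac{\sqrt3}4\cdot\frac{39}{40}$. Concavity in $z^2$ gives $\hat d^{\,2}\ge\frac{\sqrt3}4+\frac{3-\sqrt3}4z^2$. Therefore

$$\langle\hat d\rangle<0.74,\qquad I\equiv\langle1/\hat d\rangle<1.378.\tag{17}$$

If $1/(C+\zeta)$ in Eq. (16) is replaced by $1/C$, the result is a positive rank-one operator with eigenvalue $I\,\mathrm{sech}(\pi s/2)$. If it is replaced by any function of modulus at most $c/C$, the norm is at most $cI$.

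The operator $K_s$ conserves parity in $z$ and the angular momentum $\ell$ about the SOC axis. In the sectors with $\ell=0$ we take $z,z'\in[0,1]$. Then $1/(C+\zeta)$ is replaced by the even or odd part in $z'$ of its $\varphi$-average. We call these parts $\Gamma_+$ and $\Gamma_-$. The even part satisfies

$$0.83\le C\,\Gamma_+\le2/\sqrt3.\tag{18}$$

To prove this, put $M=X^2+X'^2$, $v=x^2+x'^2$, $b=|xx'|\le v/2$ and $S=u+u'=M+v^2-2b^2$. Then $C\Gamma_+$ is the average of $S/\tau$ over $\varphi$ and over the two values $Q_\pm=(v\pm b)^2$. The $\varphi$-average of $1/\tau$ is $[(M+Q_\pm)^2-X^2X'^2]^{-1/2}$. It lies between $1/(M+Q_\pm)$ and $1/(\frac{\sqrt3}2M+Q_\pm)$.

The harmonic mean of $Q_+$ and $Q_-$ obeys

$$\frac{(v^2-b^2)^2}{v^2+b^2}=\frac89(v^2-2b^2)+\frac{(v^2-5b^2)^2}{9(v^2+b^2)}.$$

The harmonic mean is superadditive and $8/9>\sqrt3/2$, so the upper bound in Eq. (18) follows. For the lower bound, put $J=S+3b^2$. The harmonic mean of $M+Q_+$ and $M+Q_-$ is

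$$J-\frac{4v^2b^2}J\le J-\frac{16(J-S)^2}{9J}\le\frac{32-8\sqrt7}9\,S<\frac S{0.83}.$$

No other sector reaches the eigenvalue 1. The angular Fourier coefficients of $1/\tau$ with $\ell\ne0$ are at most $2-\sqrt3$ times the $\ell=0$ coefficient, because $XX'\le M/2$. Those sectors therefore have norm below $0.43$. In the odd sector with $\ell=0$ we have $-1/C\le\Gamma_-\le0$. Hence $\Gamma_-$ differs from $-1/(2C)$ by at most $1/(2C)$. The term $-1/(2C)$ gives a negative operator, so all eigenvalues in this sector are below $I/2<0.69$.

In the even sector with $\ell=0$, Eq. (18) gives $|\Gamma_+-0.993/C|\le0.163/C$. So $K_s$ is a rank-one operator with eigenvalue $0.993\,I\,\mathrm{sech}(\pi s/2)$, plus a remainder of norm below $0.225$. Only its top eigenvalue $\lambda(s)=\lambda(-s)$ can exceed $0.225$, and

$$\lambda(s)\le1.378\,\big[0.993\,\mathrm{sech}(\pi s/2)+0.163\big]<1\qquad(s\ge0.75).\tag{19}$$

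For a lower bound we use the trial function $\sqrt{\hat d}$. It gives

$$\lambda(s)\ge\frac2{\pi\langle\hat d\rangle}\int\bar\Gamma(t)\cos(st)\,dt,\qquad\bar\Gamma=\Big\langle\frac1{C+\zeta}\Big\rangle.$$

Since $\langle z^{2j}\rangle=1/(2j+1)$,

$$\langle\zeta\rangle=\tfrac13,\qquad\langle\zeta^2\rangle=1+\tfrac4{21}C,\qquad\langle\zeta^3\rangle=\tfrac{107}{49}+\tfrac45C.$$

The central moments are $\mu_2=\frac4{21}(C+\frac{14}3)$ and $\mu_3=\frac{58}{49}+\frac2{27}+\frac{64}{105}C\le\frac{13}3\mu_2$. For $\psi=1-g(\zeta-\frac13)$, the Cauchy–Schwarz inequality gives $1/\bar\Gamma\le\langle\psi^2(C+\zeta)\rangle$. Minimizing over the real number $g$,

$$\frac1{\bar\Gamma}\le C+\frac13-\frac{\mu_2}{C+\frac13+\mu_3/\mu_2}\le C+\frac17.\tag{20}$$

For $0\le s\le0.45$, the factor $\cos(st)$ is nonnegative on $|t|\le3.49$. Outside this interval, Eqs. (18) and (20) give $0\le\bar\Gamma-(C+\frac17)^{-1}\le0.16\,e^{-|t|}$. With $\theta=\arccos(1/14)$, we obtain

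$$\lambda(s)\ge\frac1{0.74}\left[\frac{2\sinh(s\theta)}{\sin\theta\,\sinh(\pi s)}-0.007\right]>1\qquad(0\le s\le0.45).\tag{21}$$

The last step holds because the first term in the bracket decreases with $s$ and exceeds $0.753$ at $s=0.45$.

It remains to show that $\lambda(s)=1$ has only one positive root. At any root, the rank-one part has expectation value at least $1-0.225$ in the normalized eigenvector. The $s$-derivative of the remainder has norm at most $(4/\pi)\,0.225$, since $\int|t|\,dt/C\le2$. Any positive root exceeds $0.45$, so the Hellmann–Feynman theorem gives

$$\lambda'(s)\le-0.775\,\frac\pi2\tanh\frac{\pi s}2+0.29<0.$$

The root $s_L$ is therefore unique, and Eqs. (19) and (21) place it in $(0.45,0.75)$. This completes the proof of Eq. (12).

*Discussion and Conclusion*. Three identical bosons without SOC have the exponent $1.00624$. Two identical bosons and a third atom of equal mass, with only the inter-species interaction resonant, have $0.4137$ [13]. Equation (12) excludes both values, so the quartic point defines a separate universality class.

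The energy factor $\exp(2\pi/s_L)$ lies between $4\times10^3$ and $1.2\times10^6$, compared with Efimov's $515$. Replacing $\Gamma_+$ by $1/C$ suggests $s_L\approx0.53$, but this is only an estimate. Under the scaling of Eq. (15), lengths grow as $e^{-1/4}$ along the SOC axis and as $e^{-1/2}$ across it. For $1/k_0=2400a_0$, the spin-independent resonance is at $a\approx-1809a_0$. Because the levels are so widely spaced, the fourth-power dimer law (10) should be easier to observe than the tower.

The results have three limitations. First, the resonances at nonzero total momentum for $\Omega<4E_r$ are reduced only to the one-dimensional integral (3). Second, the trimer result requires $a_{\uparrow\uparrow}=a_{\downarrow\downarrow}$. Otherwise the term $q\chi'$ in Eq. (9) competes with $\Phi$, so the asymmetric $^{87}$Rb scheme of Ref. [2] is not covered. Third, real atoms have deep molecular states, which give the trimers a finite lifetime.

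In summary, the zero-momentum dimers and induced resonances of the Raman-coupled Bose gas are given by elementary formulas at every Raman strength. At $\Omega=4E_r$, the resonance of the lowest band on the line (11) binds infinitely many trimers in the absence of any dimer, with anisotropic scaling and a new universal exponent.
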